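\documentclass[twoside,11pt]{article}
\usepackage{latexsym,amsmath,amssymb,times}
\newtheorem{te}{Theorem}[section]
\newtheorem{fac}[te]{Fact}
\newtheorem{lem}[te]{Lemma}
\newtheorem{cla}{Claim}
\def\dok{\noindent{\bf Proof. }}
\def\kdok{\hfill $\Box$ \par \vspace*{2mm}}
\def\o{\omega}
\def\f{\varphi}
\def\s{\sigma}
\def\t{\tau}
\def\B{{\mathbb B}}
\def\P{{\mathbb P}}
\def\S{{\mathbb S}}
\def\D{{\mathcal D}}
\def\I{{\mathcal I}}
\def\T{{\mathcal T}}
\def\la{\langle}
\def\ra{\rangle}
\def\cat{{}^{\smallfrown}}
\def\res{{\upharpoonright}}
\def\Bt{\mathop{\rm Bt}\nolimits}
\def\Emb{\mathop{\rm Emb}\nolimits}
\begin{document}
\thispagestyle{plain}
\begin{center}
{\large\bf COPIES OF THE RANDOM GRAPH:\\[1mm] THE 2-LOCALIZATION FROM UNIVERSALITY}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Let $G$ be a countable graph into which the Rado graph embeds. Kurili\'c and Todor\v cevi\'c proved that the poset $\P(G)$ of copies of $G$ has the 2-localization property, as do the associated quotient algebra and the inverse of the right Green's pre-order on the self-embeddings of $G$. We give a short, self-contained proof. It consists of one recursion, in which self-embeddings are composed, and uses one property of $G$: every countable graph embeds in it.
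\end{abstract}

\section{Introduction}\label{S1}
This paper concerns forcing with the copies of the countable random graph, or Rado graph, $R$ (see \cite{Rado,Cam}) and, more generally, of a countable {\it non-scattered} graph $G$, that is, one having an induced subgraph isomorphic to $R$.

Three pre-orders are attached to such a graph. Write $\Emb(G)$ for its monoid of self-embeddings. The first is the set $\P(G)=\{f[G]:f\in\Emb(G)\}$ of {\it copies} of $G$, ordered by inclusion. The second is $(P(G)/\I_G)^+$, where $\I_G$ consists of the sets of vertices that include no copy. The third is $\la\Emb(G),(\preceq^R)^{-1}\ra$, where $f\preceq^R g$ means that $g=f\circ h$ for some $h\in\Emb(G)$.

Kurili\'c and Todor\v cevi\'c \cite{KT0} showed that the poset of copies of the rational line is forcing equivalent to the Sacks forcing $\S$ followed by a $\sigma$-closed forcing. In \cite{KT1} they factored $\P(G)$ as $\P*\pi$, where $\P$ has the Sacks property and $\pi$ is forced to be $\o$-distributive. In \cite{KT2} they improved the Sacks property to the 2-localization property of Newelski and Ros{\l}anowski \cite{NR}, defined as follows. Let $\Bt({}^{<\o}\o)$ be the set of {\it binary} subtrees of ${}^{<\o}\o$, those in which no node has three immediate successors. A pre-order has the {\it 2-localization property} if it forces that every $x:\o\to\o$ is a branch of a binary tree from the ground model. Our purpose is a simpler proof of their theorem.

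\begin{te}[Kurili\'c and Todor\v cevi\'c \cite{KT2}]\label{main}
Let $G$ be a countable non-scattered graph.
\begin{itemize}\itemsep=0mm
\item[\rm(a)] The pre-orders $\P(G)$, $(P(G)/\I_G)^+$ and $\la\Emb(G),(\preceq^R)^{-1}\ra$ have the 2-localization property. So does $\P$, whenever $\P(G)$ is forcing equivalent to an iteration $\P*\pi$.
\item[\rm(b)] Up to isomorphism, these three pre-orders have the same Boolean completion $\B$, and all $b_{nm}\in\B$, $n,m\in\o$, satisfy
\begin{equation}\label{law}\textstyle
\bigwedge_{n\in\o}\;\bigvee_{m\in\o}\;b_{nm}
=\bigvee_{\T\in\Bt({}^{<\o}\o)}\;\bigwedge_{n\in\o}\;\bigvee_{\f\in\T\cap{}^{n+1}\o}\;\bigwedge_{k\le n}\;b_{k\f(k)} .
\end{equation}
\end{itemize}
\end{te}

The proof in \cite{KT2} reduces the problem to $G=R$ and treats old and new reals separately. For a new real it applies the fusion theorem of \cite{KT1}, which itself needs a back-and-forth argument and several recursions, and then thins out the resulting labeled copy by a further recursion with ten inductive conditions. Later Guzm\'an and Todor\v cevi\'c \cite{GT} improved the factorization of \cite{KT1} by showing that the first iterand can be taken to be $\S$. As $\S$ has the 2-localization property \cite{NR}, this gives a second route to Theorem \ref{main}, through a stronger structure theorem.

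None of these results is used here. We work with finite families of {\it parallel} self-embeddings of $G$. All members of such a family can be moved into an open dense set just by composing them with a common embedding (Lemma \ref{shrink}), and this takes the place of the fusion theorem. Splitting as many nodes as possible at each stage then removes both the thinning and the case distinction.

Two ideas are adapted from Kurili\'c and Todor\v cevi\'c. In \cite[Section 4]{KT1} copies are transported from the neighbours of a vertex to its non-neighbours by an isomorphism $f$ such that $u\sim f(v)\Leftrightarrow f(u)\sim v$; parallel families are a more rigid form of this device. As in \cite{KT2}, the final copy is assembled from vertices $d_n$, one for each level of a binary tree, with $d_n$ separating the left successors from the right ones. Splitting whenever possible is a familiar tactic from fusion arguments with perfect trees.

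\section{Preliminaries}\label{S2}
From now on $\la G,\sim\ra$ is a countable non-scattered graph, and we take its set of vertices to be $\o$. An embedding is an isomorphism onto an induced subgraph, and $\subset$ allows equality. For the basic theory of forcing see \cite{Jech}. The following classical theorem is the only result about graphs that we quote.

\begin{fac}[Rado \cite{Rado}]\label{univ}
Every countable graph embeds in $R$, and therefore in $G$.
\end{fac}

The next two facts are well known; we include their standard proofs.

\begin{fac}\label{indiv}
If $E\in\P(G)$ and $E\subset X_1\cup\dots\cup X_k$, then some $E\cap X_j$ includes a copy of $G$. In particular, $\I_G$ is an ideal.
\end{fac}
\dok
By induction, and since $E\cong G$, it is enough to treat the case $E=G=X_1\cup X_2$. Let $e$ embed in $G$ the lexicographic square of $G$, in which $(u,v)$ and $(u',v')$ are adjacent iff $u\sim u'$, or $u=u'$ and $v\sim v'$. If $e[\{u\}\times G]\subset X_1$ for some $u$, we are done. Otherwise choose for each $u$ a vertex $v_u$ with $e(u,v_u)\in X_2$. Then $u\mapsto e(u,v_u)$ embeds $G$ in $X_2$.
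\kdok

\begin{fac}\label{equiv}
The pre-orders $\P(G)$, $(P(G)/\I_G)^+$ and $\la\Emb(G),(\preceq^R)^{-1}\ra$ have isomorphic Boolean completions, and hence the same generic extensions.
\end{fac}
\dok
We have $f\preceq^R g$ iff $g[G]\subset f[G]$ (consider $h=f^{-1}\circ g$), so $\P(G)$ is isomorphic to the antisymmetric quotient of the third pre-order. The map $X\mapsto[X]$ from $\P(G)$ to $(P(G)/\I_G)^+$ preserves the order and has dense range. It also preserves incompatibility, since copies $X$ and $Y$ are incompatible iff $X\cap Y\in\I_G$. So it is a dense embedding of forcing notions.
\kdok

\section{The 2-localization property}\label{S3}
The substance of Theorem \ref{main} is the assertion about $\P(G)$, which is Theorem \ref{loc} below. We need one definition and two lemmas.

Call a family $\la f_i:i\in I\ra$ of self-embeddings of $G$ {\it parallel} if, for all $i,j\in I$ and all distinct $u,v\in G$,
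\begin{equation}\label{par}
f_i(u)\neq f_j(v)\qquad\mbox{and}\qquad \big(f_i(u)\sim f_j(v)\Leftrightarrow u\sim v\big).
\end{equation}
The ranges need not be disjoint, and repetitions are allowed. Thus a constant family is parallel, and so is any family whose members are all taken from one parallel family. Applying (\ref{par}) twice, we see that
\begin{equation}\label{comp}
\mbox{if $\la f_i:i\in I\ra$ and $\la g_i:i\in I\ra$ are parallel, then so is $\la f_i\circ g_i:i\in I\ra$.}
\end{equation}

\begin{lem}\label{shrink}
Let $\D\subset\P(G)$ be open and dense below $A\in\P(G)$, and let $\la f_i:i\in I\ra$ be a finite parallel family with ranges included in $A$. Then there is a parallel family $\la g_i:i\in I\ra$ such that $g_i[G]\subset f_i[G]$ and $g_i[G]\in\D$, for all $i\in I$.
\end{lem}
\dok
Fix $j\in I$ and take $X\in\D$ with $X\subset f_j[G]$. Then $f_j^{-1}[X]$ is a copy of $G$, say $h[G]$, where $h\in\Emb(G)$. Replace every $f_i$ by $f_i\circ h$. By (\ref{comp}) the family stays parallel. Each range is replaced by a subset, and the $j$-th range becomes $X$. Do this for each $j\in I$ in turn; since $\D$ is open, a range that has entered $\D$ stays there.
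\kdok

\begin{lem}\label{vertex}
There are a vertex $r\in G$ and a parallel pair $\la h_0,h_1\ra$ such that, for all $u\in G$ and $i<2$, we have $h_i(u)\neq r$, and $h_i(u)\sim r$ iff $i=1$.
\end{lem}
\dok
Define a graph on $(2\times G)\cup\{*\}$ by joining $(i,u)$ to $(j,v)$ iff $u\sim v$, and joining $(i,u)$ to $*$ iff $i=1$. Let $e$ embed it in $G$, and put $r=e(*)$ and $h_i(u)=e(i,u)$.
\kdok

\begin{te}\label{loc}
The poset $\P(G)$ has the 2-localization property.
\end{te}
\dok
Suppose that $A\in\P(G)$ and $A\Vdash\t:\check\o\to\check\o$. It suffices to find a copy $D\subset A$ and a binary tree $\T$ such that $D\Vdash\t\res\check n\in\check\T$ for all $n\in\o$.

For $f\in\Emb(G)$ with $f[G]\subset A$ let
$$\textstyle
\s(f)=\bigcup\{\f\in{}^{<\o}\o: f[G]\Vdash\check\f\subset\t\}
$$
be the initial part of $\t$ decided by $f[G]$. This is a sequence of length $|\s(f)|\le\o$, and
\begin{equation}\label{mono}
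g[G]\subset f[G]\subset A\quad\Rightarrow\quad\s(f)\subset\s(g).
\end{equation}
Two sequences are {\it incomparable} if neither extends the other. Extensions of incomparable sequences are again incomparable.

\vspace{2mm}\noindent
{\bf Strategy.} We build embeddings $f_s$, $s\in{}^{<\o}2$, parallel on each level, whose ranges shrink along branches and decide more and more of $\t$. The decided sequences form $\T$. At stage $n$ we also set aside the $n$-th vertex of $D$.

\vspace{2mm}\noindent
{\bf Construction.} Fix $r,h_0,h_1$ from Lemma \ref{vertex}. Recalling that the vertices of $G$ are the natural numbers, define $s_n\in{}^n2$ by letting $s_n(k)=1$ iff $k\sim n$, for $k<n$. The embeddings $f_s$ will satisfy:
\begin{itemize}\itemsep=0mm
\item[(i)] $\la f_s:s\in{}^n2\ra$ is parallel and $|\s(f_s)|\ge n$, for all $n\in\o$ and $s\in{}^n2$;
\item[(ii)] $f_t[G]\subset f_s[G]\subset A$, whenever $s\subset t$.
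\end{itemize}
Let $f_\emptyset$ be an embedding with range $A$. Suppose that $f_s$, $s\in{}^n2$, have been defined. An {\it $n$-refinement} is a parallel family $\la g_t:t\in{}^{n+1}2\ra$ such that
$$
g_t[G]\subset f_{t\res n}[G]\quad\mbox{and}\quad|\s(g_t)|\ge n+1,\quad\mbox{for all }t\in{}^{n+1}2 .
$$
One exists, by Lemma \ref{shrink} applied to the family $\la f_{t\res n}:t\in{}^{n+1}2\ra$ and the set of copies below $A$ deciding $\t\res(n+1)$. We say that an $n$-refinement {\it splits} $s\in{}^n2$ if $\s(g_{s\cat0})$ and $\s(g_{s\cat1})$ are incomparable.

Choose an $n$-refinement $\la g_t:t\in{}^{n+1}2\ra$ that splits the largest possible number of elements of ${}^n2$ (this number may be $0$), and put
\begin{equation}\label{def}
d_n=g_{s_n\cat0}(r),\qquad f_{s\cat i}=g_{s\cat i}\circ h_i\quad(s\in{}^n2,\ i<2).
\end{equation}
Since $f_t[G]\subset g_t[G]$ for $t\in{}^{n+1}2$, conditions (i) and (ii) persist by (\ref{comp}) and (\ref{mono}). This completes the recursion. Let
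$$
D=\{d_n:n\in\o\},\qquad
\T=\{\f\in{}^{<\o}\o:\f\subset\s(f_s)\mbox{ for some }s\in{}^{<\o}2\}.
$$

\begin{cla}\label{C1}
$D\in\P(G)$ and $D\subset A$.
\end{cla}
\dok
We have $d_n\in g_{s_n\cat0}[G]\subset f_{s_n}[G]$, so (ii) gives
\begin{equation}\label{where}
d_n\in f_{s_n\res k}[G]\subset A,\quad\mbox{for all }k\le n .
\end{equation}
Let $k<n$, $t=s_n\res(k+1)$ and $i=s_n(k)$. By (\ref{where}) and (\ref{def}) there is $u\in G$ such that
$$
d_n=g_t(h_i(u)),\qquad\mbox{while}\qquad d_k=g_{s_k\cat0}(r).
$$
Here $g_t$ and $g_{s_k\cat0}$ belong to one parallel family, and $h_i(u)\ne r$. Hence $d_n\neq d_k$ and
$$
d_n\sim d_k\;\Leftrightarrow\;h_i(u)\sim r\;\Leftrightarrow\;i=1\;\Leftrightarrow\;n\sim k .
$$
So $n\mapsto d_n$ is a self-embedding of $G$.
\kdok

\begin{cla}\label{C2}
$D\Vdash\t\res\check n\in\check\T$, for all $n\in\o$.
\end{cla}
\dok
Let $E\subset D$ be a copy. By (\ref{where}), $E$ is covered by the finite set $\{d_k:k<n\}$ together with the sets $f_s[G]$, $s\in{}^n2$. By Fact \ref{indiv} there are $s\in{}^n2$ and a copy $E'\subset E\cap f_s[G]$. By (i), $E'$ forces that $\t\res n$ equals $\s(f_s)\res n$, which belongs to $\T$. Thus the conditions forcing $\t\res\check n\in\check\T$ are dense below $D$.
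\kdok

\begin{cla}\label{C3}
The tree $\T$ is binary.
\end{cla}
\dok
Suppose that $\f\cat m_j\subset\s(f_{t_j})$ for $j<3$, where $m_0,m_1,m_2$ are distinct. By (ii) and (\ref{mono}) we may extend $t_0,t_1,t_2$ to a common length $N$. They are distinct, so their longest common initial segment $s$ has length $n<N$. After renumbering, there is $i<2$ such that $t_0$ and $t_1$ extend $s\cat i$, while $t_2$ extends $s\cat(1-i)$.

The $n$-refinement $\la g_t:t\in{}^{n+1}2\ra$ chosen in the construction does not split $s$. Indeed, by (\ref{mono}), $\s(g_{s\cat i})$ is an initial segment of both $\s(f_{t_0})$ and $\s(f_{t_1})$, hence of $\f$, and hence of $\s(f_{t_2})$; and $\s(g_{s\cat(1-i)})$ is an initial segment of $\s(f_{t_2})$ as well.

Now extend each $t\in{}^{n+1}2$ to some $t^*\in{}^N2$, taking $(s\cat i)^*=t_0$ and $(s\cat(1-i))^*=t_2$. The family $\la f_{t^*}:t\in{}^{n+1}2\ra$ is parallel by (i), and $f_{t^*}[G]\subset f_t[G]\subset g_t[G]$ for all $t$. So, by (\ref{mono}), it is an $n$-refinement that splits every node split by $\la g_t:t\in{}^{n+1}2\ra$. It also splits $s$, because $m_0\neq m_2$. This contradicts the maximal choice made at stage $n$.
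\kdok

\noindent
By Claims \ref{C1}--\ref{C3}, $D$ and $\T$ are as required.
\kdok

\section{Appendix}\label{S4}
The remaining assertions of Theorem \ref{main} follow from Theorem \ref{loc} by routine forcing arguments. The translation of the 2-localization property into the law (\ref{law}) is due to \cite{KT2}; we prove the direction that we need.

\vspace{2mm}\noindent
{\bf Proof of Theorem \ref{main}.}
(a) Theorem \ref{loc} and Fact \ref{equiv} cover the three pre-orders. Suppose that $\P(G)$ is forcing equivalent to $\P*\pi$. A function $x:\o\to\o$ in an extension by $\P$ also lies in a further extension by $\pi$. So it is a branch of a binary tree from the ground model, and $\P$ has the 2-localization property.

(b) The completions are isomorphic by Fact \ref{equiv}. Let $b$ be the left side of (\ref{law}), and write the right side as $c=\bigvee_\T c_\T$. For all $\T$ and $n$ we have $c_\T\le\bigvee_{\f\in\T\cap{}^{n+1}\o}b_{n\f(n)}\le\bigvee_{m\in\o}b_{nm}$, so $c\le b$.

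Conversely, let $H$ be a $\B$-generic filter containing $b$. By genericity, $x(n)=\min\{m:b_{nm}\in H\}$ is defined for all $n\in\o$, and by (a), $x$ is a branch of some binary tree $\T$ from the ground model. For every $n$ the sequence $\f=x\res(n+1)$ belongs to $\T\cap{}^{n+1}\o$ and satisfies $\bigwedge_{k\le n}b_{k\f(k)}\in H$. By genericity again, $c_\T\in H$, and so $c\in H$. Thus $b$ forces that $c$ belongs to the generic filter, which means that $b\le c$.
\kdok

\end{document}
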